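\documentclass[a4paper]{amsart}

\title{A short proof that $\mathrm{WAP}=\mathrm{SUC}$ for Roelcke precompact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathcal{C}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\Asp}{Asp}
\DeclareMathOperator{\SUC}{SUC}
\DeclareMathOperator{\UC}{UC}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\newtheorem{defin}[fact]{Definition}
\newtheorem{example}[fact]{Example}

\usepackage[hidelinks]{hyperref}

\begin{document}
\begin{abstract}
Ibarluc\'ia proved, using continuous logic, that the weakly almost periodic, the Asplund and the strongly uniformly continuous functions on a Roelcke precompact Polish group coincide. We derive this from Grothendieck's double limit criterion by a pigeonhole argument and a diagonalization. The proof uses no model theory and applies to every $G$-space. It also shows that the first two algebras agree for Roelcke precompact groups that are not Polish.
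\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The work of Megrelishvili and Glasner \cite{meg03,glameg06,glameg08} places the \emph{weakly almost periodic} functions on a topological group $G$ in a chain of algebras
$$\WAP(G)\subset\Asp(G)\subset\SUC(G)\subset\UC(G),$$
whose other terms consist of the \emph{Asplund}, the \emph{strongly uniformly continuous} and the \emph{Roelcke uniformly continuous} functions. The first two inclusions are strict already for $G=\ZZ$. Ibarluc\'ia \cite[Theorem~2.9]{iba16} showed that they are equalities when $G$ is Polish and Roelcke precompact.

His proof builds on the work of Ben Yaacov and Tsankov \cite{bentsa}. The left completion of $G$ is made into an $\aleph_0$-categorical metric structure, and functions on $G$ are represented by formulas. For a function that is not weakly almost periodic, saturation yields a copy of the rational order inside the structure, whose cuts are then realized in an elementary extension. Finally, the compactness of a space of closed orbits is used to show that strong uniform continuity fails at one of these uncountably many cuts. This is the proof to which the recent book \cite[Notes to Chapter~10]{megBook} refers, and we know of no other.

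We give a direct argument, which takes place in an arbitrary compact $G$-space $Y$. A function $f\in\CC(Y)$ that is not weakly almost periodic has arbitrarily long finite \emph{ladders}. Cut each of them in the middle by an element of $G$. Since $G$ is covered by finitely many sets $UtU$, a single element $t$ performs infinitely many of these cuts once the ladders are moved slightly. Hence there are arbitrarily long ladders on both sides of $t$, and we may choose a side and start again. Choosing the sides diagonally, we reach a point $y$ such that $g\mapsto f(gy)$ lies outside the separable space $\UC(G)$. This says precisely that $f$ is not strongly uniformly continuous.

Several ideas here are borrowed. That the order property produces many types is a principle of Shelah \cite{she71}. Halving a ladder repeatedly is the easy direction of the Shelah--Hodges correspondence between orders and trees; see \cite{hod81}, and \cite{conter26} for real-valued versions. The description of $\SUC$ in terms of the functions $g\mapsto f(gy)$ is from \cite{glameg08}. In \cite[Remark~2.7]{iba16} it is interpreted as definability of types, and in those terms our use of separability is the usual count of definitions. Our contribution is Lemma~\ref{splitting}. It lets the halving go on forever inside $Y$, so that neither the metric structure, nor the translation into formulas, nor saturation is needed.

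Section~\ref{setting} recalls the definitions and Section~\ref{proof} contains the proof. Section~\ref{nonpolish}, on which the proof does not depend, shows what remains true for groups that are not Polish.

\noindent\hrulefill

\section{Definitions and standard facts}\label{setting}

\subsection{Functions on $G$-spaces}
Let $G$ be a topological group. Actions are jointly continuous, compact spaces are Hausdorff, and $\CC(X)$ is the Banach space of bounded continuous real functions on $X$. The letter $U$ always stands for a neighborhood of the identity of $G$. A function $h\in\CC(G)$ belongs to $\UC(G)$ if for every $\epsilon>0$ there is $U$ with $|h(vgu)-h(g)|<\epsilon$ for all $g\in G$ and $u,v\in U$.

For a $G$-space $X$, the algebra $\WAP(X)$ consists of those $f\in\CC(X)$ whose translates $x\mapsto f(gx)$, $g\in G$, form a relatively weakly compact set. We use the following case of Grothendieck's criterion \cite[Th\'eor\`eme~6]{gro52}.

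\begin{fact}\label{grothendieck}
Let $Y$ be a compact $G$-space and $f\in\CC(Y)$. Then $f\in\WAP(Y)$ if and only if
$$\lim_j\lim_i f(g_iy_j)=\lim_i\lim_j f(g_iy_j)$$
for all sequences $(g_i)\subset G$ and $(y_j)\subset Y$ for which both iterated limits exist.
\end{fact}

Let $Y$ be a compact $G$-space. A function $f\in\CC(Y)$ is
\begin{itemize}
\item \emph{Asplund} if for every nonempty $B\subset Y$ and $\epsilon>0$ there is an open set $O$ meeting $B$ such that $|f(gy)-f(gz)|<\epsilon$ for all $y,z\in B\cap O$ and $g\in G$;
\item \emph{strongly uniformly continuous} if for every $y\in Y$ and $\epsilon>0$ there is $U$ such that $|f(guy)-f(gy)|<\epsilon$ for all $g\in G$ and $u\in U$.
\end{itemize}
The first condition agrees with the definition by representations on Asplund spaces \cite[Theorem~9.12]{glameg06}. To restate the second, write $f_y(g)=f(gy)$. By compactness of $Y$, for every $\epsilon>0$ there is $U$ such that
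\begin{equation}\label{ruc}
|f(vy)-f(y)|\leq\epsilon\quad\text{for all }v\in U,\ y\in Y.
\end{equation}
Thus $f_y(vg)$ is always uniformly close to $f_y(g)$ for $v$ near the identity, and therefore
\begin{equation}\label{suc}
f\text{ is strongly uniformly continuous}\iff f_y\in\UC(G)\text{ for every }y\in Y.
\end{equation}

Now let $X$ be any $G$-space, for instance $G$ under left translation. A \emph{compactification} of $X$ is a continuous equivariant map $\nu\colon X\to Y$ with dense image in a compact $G$-space. The algebras $\Asp(X)$ and $\SUC(X)$ consist of the functions $f\circ\nu$, where $\nu\colon X\to Y$ is a compactification and $f\in\CC(Y)$ is Asplund or strongly uniformly continuous, respectively. Since $f\mapsto f\circ\nu$ is an equivariant linear isometry onto a closed subspace of $\CC(X)$, we also have
\begin{equation}\label{pullback}
f\in\WAP(Y)\iff f\circ\nu\in\WAP(X).
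\end{equation}

The following inclusions require no hypothesis on the group.

\begin{fact}\label{inclusions}
For every $G$-space $X$ we have $\WAP(X)\subset\Asp(X)\subset\SUC(X)$.
\end{fact}
\begin{proof}
The first inclusion is due to Megrelishvili \cite[Theorem~4.6 and \S7]{meg03}. The second is from \cite{glameg08}, and it suffices to check it on a compact space. Given $y$ and $\epsilon$, apply the Asplund condition to $B=Gy$ to get an open set $O$ containing some point $g_0y$. Then $U=\{u\in G:g_0uy\in O\}$ is as required.
\end{proof}

\subsection{Roelcke precompact groups}
The group $G$ is \emph{Roelcke precompact} if for every $U$ there is a finite set $F\subset G$ with $G=UFU$. The assumption that $G$ is Polish enters only through the next well-known fact.

\begin{fact}\label{separable}
If $G$ is Roelcke precompact and first countable, then $\UC(G)$ is separable.
\end{fact}
\begin{proof}
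For each $U$ in a countable base at the identity, fix a finite partition of $G$ each of whose pieces lies in a set of the form $UtU$. There are countably many rational-valued functions that are constant on the pieces of one of these partitions. By definition, every member of $\UC(G)$ is a uniform limit of such functions. So $\UC(G)$ is contained in a separable subspace of $\ell^\infty(G)$.
\end{proof}

\noindent\hrulefill

\section{\texorpdfstring{$\SUC\subset\WAP$}{SUC is contained in WAP}}\label{proof}

Fix a compact $G$-space $Y$ and a function $f\in\CC(Y)$.

\begin{defin}
An element $g\in G$ \emph{cuts} a sequence $(y_1,\dots,y_n)$ of points of $Y$ \emph{at $k$} if
$$f(gy_j)\leq-3\ \text{ for }j\leq k\qquad\text{and}\qquad f(gy_j)\geq3\ \text{ for }j>k.$$
The sequence is a \emph{ladder} if it can be cut at every $k$ with $1\leq k<n$. An open set $O\subset Y$ is \emph{large} if some compact subset of $O$ contains arbitrarily long ladders.
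\end{defin}

A block of consecutive terms of a ladder is a ladder. So is a translate $(uy_1,\dots,uy_n)$ of a ladder, as we see by replacing each $g$ with $gu^{-1}$.

\begin{lem}\label{start}
Suppose $f\notin\WAP(Y)$. After replacing $f$ by $af+b$ for suitable reals $a\neq0$ and $b$, the set $Y$ is large.
\end{lem}
\begin{proof}
By Fact~\ref{grothendieck}, after such a replacement there are sequences with
$$\lim_j\lim_i f(g_iy_j)=-4,\qquad\lim_i\lim_j f(g_iy_j)=4.$$
Dropping finitely many terms, we have $\lim_i f(g_iy_j)<-3$ for all $j$ and $\lim_j f(g_iy_j)>3$ for all $i$. Choose indices $j_1,i_1,j_2,i_2,\dots$ in this order, each big enough with respect to the previous ones that $f(g_{i_k}y_{j_l})<-3$ for $l\leq k$ and $f(g_{i_k}y_{j_l})>3$ for $l>k$. Then $(y_{j_1},\dots,y_{j_n})$ is a ladder for every $n$.
\end{proof}

The main point is that large sets can be split.

\begin{lem}\label{splitting}
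Suppose $G$ is Roelcke precompact. If $O$ is large, then there is $t\in G$ such that both
$$O^-=\{y\in O:f(ty)<-1\}\qquad\text{and}\qquad O^+=\{y\in O:f(ty)>1\}$$
are large.
\end{lem}
\begin{proof}
Let $K\subset O$ be a compact set containing arbitrarily long ladders, and let $L\subset O$ be a compact neighborhood of $K$. Choose $U$ so small that $UK\subset L$ and that \eqref{ruc} holds with $\epsilon=1$. Write $G=UFU$ with $F$ finite.

Given $n\geq1$, take a ladder $(y_1,\dots,y_{2n})$ in $K$ and an element $g$ that cuts it at $n$. Write $g=vtu$ with $u,v\in U$ and $t\in F$. By \eqref{ruc} we have $|f(gy_j)-f(tuy_j)|\leq1$ for all $j$. Hence the ladders $(uy_1,\dots,uy_n)$ and $(uy_{n+1},\dots,uy_{2n})$ lie, respectively, in the compact sets
$$\{y\in L:f(ty)\leq-2\}\qquad\text{and}\qquad\{y\in L:f(ty)\geq2\}.$$
As $F$ is finite, the same $t$ occurs for infinitely many $n$. For this $t$, the two compact sets show that $O^-$ and $O^+$ are large.
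\end{proof}

\begin{theorem}\label{main}
If $G$ is a Roelcke precompact Polish group, then $\WAP(X)=\Asp(X)=\SUC(X)$ for every $G$-space $X$. In particular, $\WAP(G)=\Asp(G)=\SUC(G)$.
\end{theorem}
\begin{proof}
By Fact~\ref{inclusions} and \eqref{pullback}, it suffices to show that $\SUC(Y)\subset\WAP(Y)$ for compact $Y$. Suppose that $f\in\SUC(Y)\setminus\WAP(Y)$. By Lemma~\ref{start} we may assume that $O_0=Y$ is large. Let $(h_n)_{n<\omega}$ be dense in $\UC(G)$, by Fact~\ref{separable}.

Given a large set $O_n$, split it by an element $t_n$ as in Lemma~\ref{splitting}. Put $O_{n+1}=O_n^-$ if $h_n(t_n)\geq0$, and $O_{n+1}=O_n^+$ otherwise. The sets $O_n$ are nonempty and decreasing, so there is a point $y\in\bigcap_n\overline{O_n}$. For every $n$, since $y\in\overline{O_{n+1}}$,
$$\|f_y-h_n\|\geq|f(t_ny)-h_n(t_n)|\geq1.$$
Thus $f_y\notin\UC(G)$, contradicting \eqref{suc}.
\end{proof}

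\begin{rem}
The theorem also contains the version for structures, \cite[Corollary~2.8]{iba16}. Take for $X$ an $\aleph_0$-categorical metric structure, whose automorphism group is Polish and Roelcke precompact by \cite{bentsa}, and intersect the three algebras with the uniformly continuous functions on $X$.
\end{rem}

\noindent\hrulefill

\section{The hierarchy for non-Polish groups}\label{nonpolish}

Lemmas~\ref{start} and~\ref{splitting} involve no countability assumption. If we keep both halves at each step, we obtain the first equality of Theorem~\ref{main} in general.

\begin{prop}
If $G$ is any Roelcke precompact group, then $\WAP(X)=\Asp(X)$ for every $G$-space $X$.
\end{prop}
\begin{proof}
As before, it suffices to show that if $Y$ is compact and large for $f\in\CC(Y)$, then $f$ is not Asplund. Define large sets $O_\sigma$ for $\sigma\in2^{<\omega}$ by $O_\emptyset=Y$, $O_{\sigma0}=O_\sigma^-$ and $O_{\sigma1}=O_\sigma^+$, where $O_\sigma$ is split by an element $t_\sigma$. The sets $O_{\sigma0}$ and $O_{\sigma1}$ have disjoint closures. Hence each point of the compact set $C=\bigcap_n\bigcup_{|\sigma|=n}\overline{O_\sigma}$ determines a branch, and this gives a continuous surjection $\pi\colon C\to2^\omega$. By compactness and Zorn's lemma, there is a minimal closed set $B\subset C$ with $\pi(B)=2^\omega$.

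Let $O$ be an open set meeting $B$. By minimality, $2^\omega\setminus\pi(B\setminus O)$ is a nonempty open set, hence infinite. So there are $y,z\in B\cap O$ with $\pi(y)\neq\pi(z)$. If $\sigma$ is the longest common initial segment of these two branches, then $|f(t_\sigma y)-f(t_\sigma z)|\geq2$. Thus $f$ is not Asplund.
\end{proof}

The second equality does not extend. The reason is familiar from model theory: every cut of $\RR$ is definable, in contrast with the case of $\QQ$ treated in \cite[Example~2.4]{iba16}.

\begin{example}
Let $G=\Aut(\RR,<)$, with the pointwise stabilizers of finite sets as a base at the identity. If $U$ is the stabilizer of a finite set $A$, then $UgU$ is determined by the order relations between $ga$ and $a'$ for $a,a'\in A$. Hence $G$ is Roelcke precompact.

Let $Y\subset\{0,1\}^\RR$ be the compact space of nondecreasing functions, with the continuous action $(gy)(x)=y(g^{-1}x)$, and let $f(y)=y(0)$. Every $y\in Y$ is constant or is the indicator function of a half-line $(a,\infty)$ or $[a,\infty)$. Its stabilizer is therefore open, and so $f\in\SUC(Y)$. On the other hand, let $g_i(x)=x-i$ and let $y_j$ be the indicator function of $[j,\infty)$. Then $f(g_iy_j)$ equals $1$ for $i\geq j$ and $0$ for $i<j$, so $f\notin\WAP(Y)$. As the orbit of $y_0$ is dense, the map $g\mapsto gy_0$ is a compactification of $G$. We conclude that
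$$\WAP(G)=\Asp(G)\subsetneq\SUC(G).$$
\end{example}

\noindent\hrulefill

\end{document}
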